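\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Griff}{{\rm Griff}}
\newcommand{\Per}{{\rm Per}}
\newcommand{\Def}{{\rm Def}}

\begin{document}
\title[Griffiths groups of hyperk\"{a}hler varieties]
{Hyperk\"{a}hler varieties of Kummer type with Griffiths groups of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a projective hyperk\"{a}hler manifold of generalized Kummer type and of dimension $2n\geq 6$. Assume that its third intermediate Jacobian contains an elliptic curve and that $Y$ is not defined over $\Qbar$. We prove that the Griffiths group of codimension $p$ cycles on $Y$ has infinite rank, for $3\leq p\leq 2n-2$. As an application we show that varieties of Picard number one with Griffiths groups of infinite rank are dense in every moduli space of polarized manifolds of Kummer type of dimension at least six. The case of the very general point of such a moduli space remains open.
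\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Griffiths groups of varieties of Kummer type}
Let $Y$ be a smooth complex projective variety. The {\em Griffiths group} $\Griff^p(Y)$ is the group of homologically trivial cycles of codimension $p$ on $Y$, modulo algebraic equivalence. We take rational coefficients throughout. Griffiths found that this vector space need not vanish \cite{griffiths}, and Clemens that it can be infinite dimensional \cite{clemens}.

Projective manifolds with trivial canonical bundle are built from Calabi-Yau manifolds, abelian varieties, and hyperk\"{a}hler manifolds. Infinite dimensional Griffiths groups are known to be abundant in the first two classes. They occur for the very general deformation of every non-rigid Calabi-Yau threefold, by a theorem of Voisin \cite{voisin-CY}, and for the very general abelian threefold, by Nori \cite{nori} and Bardelli \cite{bardelli}. We treat the third class.

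A hyperk\"{a}hler manifold $Y$ of dimension $2n\geq 4$ is of {\em Kummer type}, if it is a deformation of the generalized Kummer variety of an abelian surface \cite{beauville}. In that case $b_1(Y)=0$, $b_3(Y)=8$, and $H^{3,0}(Y)=0$. When $Y$ is projective, the intermediate Jacobian
\[
J(Y):=H^3(Y,\CC)/\left[H^{2,1}(Y)+H^3(Y,\ZZ)\right]
\]
is thus an abelian fourfold. Following is our main result.

\begin{thm}
\label{thm-main}
Let $Y$ be a projective hyperk\"{a}hler manifold of Kummer type of dimension $2n\geq 6$. Assume that $J(Y)$ contains an elliptic curve and that $Y$ cannot be defined over $\Qbar$. Then $\Griff^p(Y)$ is infinite dimensional, for every $p$ with $3\leq p\leq 2n-2$.
\end{thm}

The theorem is proved in Section \ref{sec-proof}. The cycles are distinguished by the part of the Abel-Jacobi map which factors through algebraic equivalence. That part vanishes for $p=2$ and $p=2n-1$, since $H^{3,0}(Y)=0$. The range of $p$ is thus the largest one accessible to this invariant.

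\subsection{Density in moduli}
The Chow motive of a generalized Kummer variety is expressed in terms of powers of the abelian surface \cite{xu}, so that its Griffiths groups are governed by those of abelian varieties. Generalized Kummer varieties have Picard number at least two, as do the Albanese fibers of all moduli spaces of sheaves on abelian surfaces. Theorem \ref{thm-main} applies also to varieties of Picard number one, with polarizations of every type.

Given an ample class $h$ on $Y$, denote by $\Def(Y,h)$ the four dimensional base of the universal local deformation of the pair.

\begin{thm}
\label{thm-density}
Let $(Y,h)$ be any polarized hyperk\"{a}hler manifold of Kummer type of dimension $2n\geq 6$. There is a dense countable union of surfaces in $\Def(Y,h)$ with the following property. At a very general point $t$ of each of these surfaces, the variety $Y_t$ has Picard number one and $\Griff^p(Y_t)$ is infinite dimensional, for $3\leq p\leq 2n-2$.
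\end{thm}

The theorem is proved in Section \ref{sec-density}. It falls short of the full analogue of the theorems of Voisin and Nori. The fourfold $J(Y_t)$ is simple at a very general point of $\Def(Y,h)$, and we do not know whether the Griffiths groups vanish there.

Cycles on varieties of Kummer type are well understood modulo homological equivalence. O'Grady showed that $J(Y)$ is of Weil type \cite{ogrady}, and Markman that the Abel-Jacobi map onto $J(Y)$ is surjective \cite{markman}. Voisin deduced that the Kuga-Satake correspondence is algebraic \cite{voisin-footnotes}. Foster proved the Lefschetz standard conjecture in low degrees \cite{foster}. For the Hodge conjecture see \cite{floccari-fu,wen-wen}. We will use the first four of these works to move homologically trivial cycles from $J(Y)$ to $Y$.

\subsection{Outline of the proof of Theorem \ref{thm-main}}
An elliptic curve in $J(Y)$ has a complementary abelian threefold $B$. The proof has two steps.

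\subsubsection{A correspondence}
We first show that the holomorphic $3$-form of $B$ is the image of a cohomology class of $Y$ under an algebraic correspondence.

\begin{prop}
\label{prop-intro-correspondence}
(Proposition \ref{prop-correspondence})
Assume that $n\geq 3$ and $3\leq p\leq 2n-2$. For every abelian threefold $B\subset J(Y)$ there exists an algebraic class in $H^3(B,\QQ)\otimes H^{2p-1}(Y,\QQ)$, whose component in $H^{3,0}(B)\otimes H^{p-2,p+1}(Y)$ does not vanish.
\end{prop}

\subsubsection{Cycles on abelian threefolds which vary in moduli}
When $Y$ has Picard number one, $B$ is never a very general abelian threefold, so we cannot quote Nori's theorem. We use instead his idea, found also in \cite{bardelli}: the Ceresa cycles of the Jacobians isogenous to $B$ are distinguished by their branching along translates of the hyperelliptic divisor. We carry it out along an arbitrary germ of a curve in the Siegel space (Proposition \ref{prop-many-cycles}). The only invariant needed is the integral of the holomorphic $3$-form, and no assumption is made on the monodromy group or on the Mumford-Tate group.

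\subsection{Organization of the paper}
In Section \ref{sec-notation} we recall the invariant of algebraic equivalence used below. In Section \ref{sec-threefolds} we construct cycles on abelian threefolds. In Section \ref{sec-correspondence} we prove Proposition \ref{prop-intro-correspondence}. In Section \ref{sec-proof} we combine the two steps to prove Theorem \ref{thm-main}. In Section \ref{sec-density} we prove Theorem \ref{thm-density}.

\section{Notation}
\label{sec-notation}
Let $Z$ be a smooth complex projective variety and $\eta$ a class in $F^{d+2}H^{2d+1}(Z,\CC)$. Denote by $\Per(\eta)\subset\CC$ the image of $H_{2d+1}(Z,\QQ)$ under $\eta$. Then
\begin{equation}
\label{eq-bound}
\dim_\QQ\Per(\eta)\leq b_{2d+1}(Z).
\end{equation}
The Abel-Jacobi image of a homologically trivial $d$-cycle $z$ is a linear functional on $F^{d+1}H^{2d+1}(Z,\CC)$, defined modulo $H_{2d+1}(Z,\QQ)$. We denote its value on $\eta$ by
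\[
I_\eta(z)\in \CC/\Per(\eta).
\]
We will use two standard properties, for which see \cite[Vol. I, Ch. 12]{voisin-book}.
\begin{enumerate}
\item[(A)]
$I_\eta(z)=0$, if $z$ is algebraically trivial. Indeed, the Abel-Jacobi image of such a cycle is represented by a functional which vanishes on $F^{d+2}$.
\item[(B)]
Let $\Gamma$ be an algebraic correspondence taking $e$-cycles on $Z'$ to $d$-cycles on $Z$. Then $\Gamma^*\eta$ belongs to $F^{e+2}H^{2e+1}(Z',\CC)$, the space $\Per(\Gamma^*\eta)$ is contained in $\Per(\eta)$, and $I_\eta(\Gamma_*z)$ is the image of $I_{\Gamma^*\eta}(z)$ in $\CC/\Per(\eta)$.
\end{enumerate}

A cohomology class is {\em algebraic}, if it is the class of a cycle with rational coefficients. We omit the pullback symbols for projections from a product. A glossary is provided in Section \ref{sec-glossary}.

\section{Cycles on abelian threefolds}
\label{sec-threefolds}
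In Section \ref{sec-branching} we describe the integral of the holomorphic $3$-form over the Ceresa cycle near the hyperelliptic divisor. In Section \ref{sec-translates} we translate this function by rational symplectic transformations.

Fix a unimodular symplectic lattice $\Lambda$ of rank $6$. Let $\fH$ be the Siegel space of complex structures on $\Lambda_\RR$ polarized by the symplectic form. A point $\tau\in\fH$ endows $\Lambda_\RR/\Lambda$ with the structure of an abelian threefold $B_\tau$. Choose a generator $\omega(\tau)$ of $H^{3,0}(B_\tau)$, depending holomorphically on $\tau$.

\subsection{Branching along the hyperelliptic divisor}
\label{sec-branching}
The {\em Ceresa cycle} of a pointed curve $C$ of genus $3$, embedded in its Jacobian, is the homologically trivial cycle $C-(-1)_*C$.

\begin{thm}
\label{thm-ceresa}
(\cite{ceresa}, see also \cite{harris})
For a very general curve of genus $3$, the Abel-Jacobi image of the Ceresa cycle in the intermediate Jacobian of the primitive part of $H^3$ is not a torsion point.
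\end{thm}

\begin{lemma}
\label{lemma-branching}
There exist an open set $U\subset\fH$, coordinates $x_1,\dots,x_6$ on $U$ centered at a point $\tau_0\in U$, a nowhere vanishing holomorphic function $u$ on $U$, and an odd integer $k>0$, with the following property. For every $\tau\in U$, each of the two values of $x_1(\tau)^{k/2}u(\tau)$ represents $I_{\omega(\tau)}(z)$, for some homologically trivial $1$-cycle $z$ on $B_\tau$.
\end{lemma}

\begin{proof}
Let $\mathcal C\rightarrow M$ be the Kuranishi family of a hyperelliptic curve $C_0$ of genus $3$. Mark the first homology of its fibers by $\Lambda$ and let $\tau:M\rightarrow\fH$ be the period map. The hyperelliptic involution extends to an involution $\iota$ of the family. Its fixed locus in $M$ is the hyperelliptic divisor, so we can choose coordinates in which
\[
\iota(w,x_2,\dots,x_6)=(-w,x_2,\dots,x_6).
\]
The isomorphism $\iota:C_t\rightarrow C_{\iota(t)}$ acts on $\Lambda$ by $-1$, and so $\tau\circ\iota=\tau$. After shrinking $M$, the induced map $M/\iota\rightarrow\fH$ is injective, by the Torelli theorem (see \cite{oort-steenbrink}). Both spaces are smooth of dimension $6$, so this map is an open embedding. Hence $x_1:=w^2,x_2,\dots,x_6$ are local coordinates on $\fH$.

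Choose an $\iota$-equivariant section of $\mathcal C\rightarrow M$ through a Weierstrass point of $C_0$. The zero locus of an anti-invariant fiber coordinate is such a section. We get embeddings $a_t:C_t\rightarrow B_{\tau(t)}$ satisfying $a_{\iota(t)}\circ\iota=-a_t$. The associated Ceresa cycles thus satisfy
\[
z_{\iota(t)}=-z_t, \ \ \ z_0=0.
\]
Their Abel-Jacobi images form a normal function on $M$. Lift it to a holomorphic family of functionals $\nu(t)$ on $F^2H^3(B_{\tau(t)},\CC)$, with $\nu(0)=0$. Such a lift is unique, and so $\nu\circ\iota=-\nu$. Consequently, the holomorphic function
\[
\phi(t):=\nu(t)\left(\omega(\tau(t))\right)
\]
is odd in $w$.

We claim that $\phi$ does not vanish identically. Griffiths transversality for normal functions yields $\xi(\phi)=\nu(\nabla_\xi\omega)$, for every tangent vector $\xi$ to $M$, where $\nabla$ is the Gauss-Manin connection \cite[Vol. II, Ch. 7]{voisin-book}. Differentiation of $\omega$ maps the tangent space $T_\tau\fH$ isomorphically onto the six dimensional space $H^{2,1}_{prim}(B_\tau)$. The period map is a local isomorphism where $w\neq 0$. If $\phi$ vanished identically, then $\nu(t)$ would thus vanish on $F^2H^3_{prim}$ at all points with $w\neq 0$. This contradicts Theorem \ref{thm-ceresa}.

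We conclude that $\phi=w^ku(x_1,\dots,x_6)$, where $k$ is odd and $u$ does not vanish identically on the divisor $x_1=0$. Let $\tau_0$ be a point of that divisor with $u(\tau_0)\neq 0$. Let $U$ be a small neighborhood of $\tau_0$ and recenter $x_2,\dots,x_6$.
\end{proof}

\subsection{Translates of the Ceresa cycle along a curve}
\label{sec-translates}

\begin{prop}
\label{prop-many-cycles}
Let $\{B_s\}_{s\in\Delta}$ be a holomorphic family of polarized abelian threefolds over a disc, with a non-constant period map. Let $\omega_s$ be a generator of $H^{3,0}(B_s)$, depending holomorphically on $s$. For every $N>0$ there are uncountably many $s\in\Delta$ with the following property. There exist homologically trivial $1$-cycles $z_1,\dots,z_N$ on $B_s$, and representatives $\phi_i\in\CC$ of $I_{\omega_s}(z_i)$, such that $\phi_1,\dots,\phi_N$ are linearly independent over $\QQ$.
\end{prop}

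\begin{proof}
Identify the local system $H_1(B_s,\QQ)$ with $\Lambda_\QQ$, compatibly with the symplectic forms. Let $\tau:\Delta\rightarrow\fH$ be the period map. We use the notation of Lemma \ref{lemma-branching}.

\smallskip
\noindent
{\em Step 1.} We claim that every disc $\Delta'\subset\Delta$ contains a disc $\Delta''$, for which there exists $g\in Sp(\Lambda_\QQ)$, such that $g\tau(\Delta'')\subset U$ and $x_1\circ g\circ\tau$ has exactly one zero in $\Delta''$, a simple one.

Choose $s\in\Delta'$ with $d\tau(s)\neq 0$. The group $Sp(\Lambda_\RR)$ is transitive on $\fH$, and the stabilizer $U(3)$ of $\tau_0$ acts irreducibly on $T_{\tau_0}\fH\cong{\rm Sym}^2\CC^3$. Hence, there exists $g_0\in Sp(\Lambda_\RR)$, such that $g_0\tau(s)=\tau_0$ and $x_1\circ g_0\circ\tau$ has a simple zero at $s$. Choose a disc $\Delta''$ around $s$, whose closure lies in $\Delta'$, is mapped into $U$ by $g_0\circ\tau$, and contains no other zero of this function. Every $g$ close to $g_0$ has the required properties, by Rouch\'{e}'s theorem. The claim follows, since $Sp(\Lambda_\QQ)$ is dense in $Sp(\Lambda_\RR)$.

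A fixed integer multiple of $g^{-1}$ defines isogenies $f_s:B_{g\tau(s)}\rightarrow B_s$. We have $f_s^*\omega_s=c(s)\omega(g\tau(s))$, for a nowhere vanishing holomorphic function $c$. Consider the holomorphic function
\[
\Phi(s):=c(s)^2\,x_1(g\tau(s))^k\,u(g\tau(s))^2
\]
on $\Delta''$. It has exactly one zero, of odd order. Each square root of $\Phi(s)$ represents $I_{\omega_s}(z)$, for some homologically trivial $1$-cycle $z$ on $B_s$, by Lemma \ref{lemma-branching} and property (B) applied to $f_s$.

\smallskip
\noindent
{\em Step 2.} Iterating Step 1 we get discs
\[
\Delta=\Delta'_0\supset\Delta''_1\supset\Delta'_1\supset\Delta''_2\supset\cdots\supset\Delta''_N\supset\Delta'_N
\]
and functions $\Phi_i$ on $\Delta''_i$ as above, where $\Delta'_i$ is chosen to avoid the zero of $\Phi_i$. Let $\phi_i$ be a holomorphic square root of $\Phi_i$ on $\Delta'_i$.

The restrictions of $\phi_1,\dots,\phi_N$ to $\Delta'_N$ are linearly independent. Otherwise, some $\phi_i$ would agree there with a linear combination of $\phi_1,\dots,\phi_{i-1}$. That combination is holomorphic on $\Delta''_i$, and its square is $\Phi_i$, by the identity theorem. This is impossible, as $\Phi_i$ has a zero of odd order.

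Each of the countably many non-trivial rational linear combinations of the $\phi_i$ thus has countably many zeros in $\Delta'_N$. All other points of $\Delta'_N$ have the stated property.
\end{proof}

\section{Correspondences with the intermediate Jacobian}
\label{sec-correspondence}
In Section \ref{sec-two-classes} we recall the two algebraic classes from which our correspondence is built. In Section \ref{sec-symplectic} we show that the symplectic form of $Y$ induces one on $J(Y)$. In Section \ref{sec-three-form} we prove Proposition \ref{prop-intro-correspondence}.

Throughout this section $Y$ is a projective hyperk\"{a}hler manifold of Kummer type of dimension $2n\geq 6$, $h$ is an ample class, and $\sigma$ is a generator of $H^{2,0}(Y)$. Set $A:=J(Y)$.

\subsection{Two algebraic classes}
\label{sec-two-classes}

\begin{thm}
\label{thm-inputs}
\begin{enumerate}
\item
\label{item-markman}
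\cite[Theorem 1.10]{markman}
The Abel-Jacobi map from the group of homologically trivial codimension $2$ cycles on $Y$ to $A$ is surjective.
\item
\label{item-foster}
\cite{foster}
The inverse $\lambda:H^{4n-2}(Y,\QQ)\rightarrow H^2(Y,\QQ)$ of cup product with $h^{2n-2}$ is induced by an algebraic cycle on $Y\times Y$.
\end{enumerate}
\end{thm}

Foster proves the Lefschetz standard conjecture for $Y$ in all degrees less than $2(n+1)(j-1)/j$, where $j$ is the smallest prime dividing $n+1$. Part (\ref{item-foster}) is the case of degree $2$. The following consequence of Part (\ref{item-markman}) is well known, see \cite{voisin-footnotes}.

\begin{lemma}
\label{lemma-P}
There exists an algebraic class $P\in H^1(A,\QQ)\otimes H^3(Y,\QQ)$, which induces an isomorphism $H_1(A,\QQ)\rightarrow H^3(Y,\QQ)$.
\end{lemma}

\begin{proof}
The homologically trivial codimension $2$ cycles on $Y$ are parametrized by countably many connected smooth projective varieties. One of these maps onto $A$, by Theorem \ref{thm-inputs}(\ref{item-markman}). Let $C$ be a smooth complete intersection curve in it. We get a cycle on $C\times Y$ inducing a surjection $H_1(C,\QQ)\rightarrow H^3(Y,\QQ)\cong H_1(A,\QQ)$. This surjection of polarizable Hodge structures has a section. The section is induced by a divisor class on $A\times C$, by the Lefschetz $(1,1)$ theorem.

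The composition of the two correspondences is an algebraic class in $H^4(A\times Y,\QQ)$. Its K\"{u}nneth components are algebraic, since they are eigenvectors with distinct eigenvalues for pullback by multiplication by $2$ on $A$. Let $P$ be the component in $H^1(A,\QQ)\otimes H^3(Y,\QQ)$.
\end{proof}

The class $P$ has type $(2,2)$. Its component in $H^{1,0}(A)\otimes H^3(Y,\CC)$ is therefore
\begin{equation}
\label{eq-P}
\sum_{i=1}^4\alpha_i\otimes y_i,
\end{equation}
where $\{\alpha_i\}$ is a basis of $H^{1,0}(A)$ and $\{y_i\}$ is a basis of $H^{1,2}(Y)$.

\subsection{A symplectic form on the intermediate Jacobian}
\label{sec-symplectic}
Consider the algebraic classes
\begin{eqnarray}
\label{eq-R}
R&:=&P^2h^{2n-4} \ \in \ H^2(A,\QQ)\otimes H^{4n-2}(Y,\QQ),
\\
\label{eq-Q}
Q&:=&(1\otimes\lambda)(R) \ \in \ H^2(A,\QQ)\otimes H^2(Y,\QQ).
\end{eqnarray}
The class $R$ is a variant of Voisin's Kuga-Satake cycle \cite{voisin-footnotes}, which realizes a homomorphism introduced by O'Grady \cite{ogrady}. We use a power of $h$ in place of a power of the Beauville-Bogomolov class.

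\begin{lemma}
\label{lemma-nondegenerate}
The alternating form $\psi(x,y):=\int_Y\sigma\,x\,y\,h^{2n-4}$ on $H^{1,2}(Y)$ is non-degenerate.
\end{lemma}

\begin{proof}
Endow $Y$ with the hyperk\"{a}hler metric with K\"{a}hler class $h$. The unit quaternions act on $H^*(Y,\RR)$ by graded ring automorphisms, which preserve the $L^2$ inner product of harmonic forms \cite{fujiki}. The complexified Lie algebra $\mathfrak{sl}_2$ of this group has a Cartan element acting on $H^{a,b}(Y)$ by $a-b$. Let $D$ be its raising operator. Then $D$ is a derivation of type $(1,-1)$. It is skew-adjoint for the complex bilinear extension $\langle\bullet,\bullet\rangle$ of the inner product, and it annihilates $H^{4n}(Y,\CC)$. The classes $\bar{\sigma},h,\sigma$ span the adjoint representation, and so $Dh=e\sigma$, with $e\neq 0$. The weights in $H^3(Y,\CC)$ are $\pm1$, and so $D$ maps $H^{1,2}(Y)$ isomorphically onto $H^{2,1}(Y)$.

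Every class of degree $3$ is primitive, as $b_1(Y)=0$. The Hodge-Riemann relations thus show that the form
\[
\beta(x,y):=\int_Y(Dx)\,y\,h^{2n-3}, \ \ \ x,y\in H^{1,2}(Y),
\]
is a non-zero constant multiple of $\langle Dx,y\rangle$. Hence $\beta$ is non-degenerate and alternating. Classes of odd degree anti-commute, so that
\[
0=\int_YD\left(x\,y\,h^{2n-3}\right)=\beta(x,y)-\beta(y,x)+(2n-3)e\,\psi(x,y).
\]
We get $(2n-3)e\,\psi=-2\beta$.
\end{proof}

Lemma \ref{lemma-nondegenerate} states that
\begin{equation}
\label{eq-sigma-A}
\sigma_A:=\sum_{i,j}\psi(y_i,y_j)\,\alpha_i\alpha_j
\end{equation}
is a holomorphic symplectic form on $A$.

\begin{lemma}
\label{lemma-Q}
The homomorphism $H^2(Y,\CC)\rightarrow H^2(A,\CC)$ induced by $R$ maps $\sigma$ to a non-zero multiple of $\sigma_A$. The component of $Q$ in $H^{2,0}(A)\otimes H^2(Y,\CC)$ is a non-zero multiple of $\sigma_A\otimes\bar{\sigma}$.
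\end{lemma}

\begin{proof}
The component of $R$ in $H^{2,0}(A)\otimes H^{4n-2}(Y,\CC)$ is
\[
-\sum_{i,j}\alpha_i\alpha_j\otimes y_iy_jh^{2n-4},
\]
by (\ref{eq-P}). The classes $y_iy_jh^{2n-4}$ belong to the line $H^{2n-2,2n}(Y)$. Let $\sigma^\vee$ be the generator of that line satisfying $\int_Y\sigma\sigma^\vee=1$. The displayed class is then $-\sigma_A\otimes\sigma^\vee$. The other components of $R$ pair to zero with $\sigma$, for reasons of type, and the first statement follows. The second follows, since $\lambda$ maps $H^{2n-2,2n}(Y)$ isomorphically onto $H^{0,2}(Y)$.
\end{proof}

\subsection{The holomorphic three-form of an abelian subvariety}
\label{sec-three-form}
Let $B\subset A$ be an abelian threefold. For $3\leq p\leq 2n-2$, set
\begin{equation}
\label{eq-Xi}
\Xi_p:=\left(Q\,P\,h^{p-3}\right)_{\mid B\times Y} \ \in \ H^3(B,\QQ)\otimes H^{2p-1}(Y,\QQ).
\end{equation}
It is the class of a cycle of codimension $p+1$, which takes $1$-cycles on $B$ to cycles of codimension $p$ on $Y$.

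\begin{prop}
\label{prop-correspondence}
\begin{enumerate}
\item
\label{item-two-form}
The restriction $Q_B$ of $Q$ to $B\times Y$ has a non-zero component in $H^{2,0}(B)\otimes H^{0,2}(Y)$.
\item
\label{item-three-form}
The class $\Xi_p$ has a non-zero component in $H^{3,0}(B)\otimes H^{p-2,p+1}(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
(\ref{item-two-form}) A hyperplane in a four dimensional symplectic vector space is not isotropic. Hence, the restriction $\sigma_B$ of $\sigma_A$ to $B$ does not vanish. Now apply Lemma \ref{lemma-Q}.

(\ref{item-three-form}) Let $\omega$ be a generator of $H^{3,0}(B)$ and write $\sigma_B\wedge(\alpha_i)_{\mid B}=c_i\omega$. The restrictions of the $\alpha_i$ span $H^{1,0}(B)$, and so some $c_i$ is non-zero. Thus $y:=\sum_ic_iy_i$ is a non-zero class in $H^{1,2}(Y)$. The component in question is a non-zero multiple of
\[
\omega\otimes\bar{\sigma}\,y\,h^{p-3},
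\]
by (\ref{eq-P}) and Lemma \ref{lemma-Q}.

Wedge product with $\sigma^{n-2}$ is an isomorphism $\Omega^2_Y\rightarrow\Omega^{2n-2}_Y$. Taking $H^1$ and conjugating, we see that $\bar{\sigma}^{n-2}y\neq 0$. Hence $\bar{\sigma}y\neq 0$, as $n\geq 3$. Cup product with $h^{2n-5}$ is injective on $H^5(Y,\CC)$, by the Hard Lefschetz theorem, and $p-3\leq 2n-5$. We conclude that $\bar{\sigma}yh^{p-3}\neq 0$.
\end{proof}

\section{Infinite generation of the Griffiths groups}
\label{sec-proof}
We prove Theorem \ref{thm-main} by applying Proposition \ref{prop-many-cycles} to the Galois conjugates of $Y$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
The fourfold $J(Y)$ contains an abelian threefold $B$, by Poincar\'{e} reducibility. Fix $p$ and set $d:=2n-p$.

\smallskip
\noindent
{\em Step 1: Spreading out.} Choose cycles representing $Q_B$ and $\Xi_p$. These cycles, and the polarized varieties $Y$ and $B$, are defined over a finitely generated extension of $\Qbar$. We get a smooth irreducible variety $S$ over $\Qbar$, smooth projective families $\{Y_s\}$ and $\{B_s\}$ over $S$, the latter an abelian scheme, and cycles $Q_{B,s}$ and $\Xi_{p,s}$ on $B_s\times Y_s$, whose classes are flat. The original data is the fiber over a point $s_0\in S(\CC)$, which is {\em generic}, i.e., lies on no proper subvariety defined over $\Qbar$.

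Any two generic points are conjugate under an automorphism of $\CC$ over $\Qbar$. Conjugation preserves algebraic equivalence. It preserves homological equivalence as well, by the comparison with \'{e}tale cohomology. Hence,
\begin{equation}
\label{eq-conjugate}
\Griff^p(Y_s)\cong\Griff^p(Y), \ \ \ \mbox{for every generic} \ s\in S(\CC).
\end{equation}
The two non-vanishing statements of Proposition \ref{prop-correspondence} are open conditions. Choose a ball $S_0\subset S(\CC)$ around $s_0$, over which both hold.

\smallskip
\noindent
{\em Step 2: The period map of $\{B_s\}$ is not constant on $S_0$.} The class $Q_{B,s}$ induces a flat homomorphism $H^4(B_s,\CC)\rightarrow H^2(Y_s,\CC)$. It maps $H^{1,3}(B_s)$ onto the line $H^{0,2}(Y_s)$, by Proposition \ref{prop-correspondence}(\ref{item-two-form}). If the Hodge structure of $B_s$ were constant on $S_0$, then so would be the period of $Y_s$. All $Y_s$, for $s$ near $s_0$, would then be isomorphic to $Y$, by the local Torelli theorem \cite{beauville}. Now $S(\Qbar)$ is dense in $S(\CC)$, so $Y$ could be defined over $\Qbar$, contrary to our assumption.

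We can thus choose a holomorphic disc $\Delta\subset S_0$ through $s_0$, on which the period map of $\{B_s\}$ is not constant. No proper subvariety of $S$ defined over $\Qbar$ contains $\Delta$. Hence, all but countably many points of $\Delta$ are generic.

\smallskip
\noindent
{\em Step 3: The dimension estimate.} Fix $N>0$. Proposition \ref{prop-many-cycles} yields a generic point $s\in\Delta$, homologically trivial $1$-cycles $z_1,\dots,z_N$ on $B_s$, and representatives $\phi_i$ of $I_{\omega_s}(z_i)$, which are linearly independent over $\QQ$.

The space $H^{d+2,d-1}(Y_s)$ is Poincar\'{e} dual to $H^{p-2,p+1}(Y_s)$. It therefore contains a class $\eta$ satisfying $\Xi_{p,s}^*\eta=\omega_s$, by Proposition \ref{prop-correspondence}(\ref{item-three-form}). Property (A) states that $I_\eta$ is a well defined homomorphism
\[
I_\eta:\Griff^p(Y_s)\rightarrow\CC/\Per(\eta).
\]
It maps $(\Xi_{p,s})_*z_i$ to the class of $\phi_i$, by property (B). The classes of $\phi_1,\dots,\phi_N$ span a subspace of dimension at least $N-b_{2d+1}(Y)$, by (\ref{eq-bound}). Using (\ref{eq-conjugate}) we get
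\[
\dim_\QQ\Griff^p(Y)\geq N-b_{2d+1}(Y).
\]
The theorem follows, as $N$ is arbitrary.
\end{proof}

\section{Intermediate Jacobians containing an elliptic curve}
\label{sec-density}
We prove Theorem \ref{thm-density} in this section. We first recall the period domain of the fourfolds $J(Y_t)$.

\subsection{The period domain of abelian fourfolds of Weil type}
Shrink $\Def(Y,h)$ to a ball, on which the period map is injective, and set $V:=H_1(J(Y),\QQ)$.

\begin{thm}
\label{thm-weil}
(\cite{ogrady}, see also \cite[Prop. 1.7]{markman})
There is an action of an imaginary quadratic field $K$ on $V$, with respect to which the $J(Y_t)$, $t\in\Def(Y,h)$, form a locally complete family of polarized abelian fourfolds of Weil type.
\end{thm}

We make the statement explicit, following \cite[Sec. 5]{van-geemen}. The four dimensional $K$-vector space $V$ carries a Hermitian form of signature $(2,2)$. Regard $V_\RR$ as a complex vector space via $K\otimes_\QQ\RR\cong\CC$. Let $\D$ be the space of positive definite complex planes $W\subset V_\RR$. A point $W$ corresponds to the complex structure on $V_\RR$, which acts by $\sqrt{-1}$ on $W$ and by $-\sqrt{-1}$ on $W^\perp$. The period map of the family $\{J(Y_t)\}$ identifies $\Def(Y,h)$ with an open subset of $\D$, after shrinking.

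Given $v\in V$ of positive norm, set
\begin{equation}
\label{eq-D-v}
\D_v:=\{W\in\D \ : \ v\in W\}.
\end{equation}
The domain $\D$ is homogeneous under $G:=SU(V_\RR)\cong SU(2,2)$. The subset $\D_v$ is a two dimensional ball, homogeneous under the stabilizer $G_v\cong SU(1,2)$ of $v$.

\begin{lemma}
\label{lemma-dense}
The union of the surfaces $\D_v$ is dense in $\D$. The abelian fourfold associated to a point of $\D_v$ contains an elliptic curve.
\end{lemma}

\begin{proof}
Given $W\in\D$ with basis $\{w_1,w_2\}$, approximate $w_1$ by a vector $v\in V$. The plane spanned by $v$ and $w_2$ belongs to $\D_v$ and approximates $W$. If $W$ belongs to $\D_v$, then the real span of $Kv$ is a complex line in $W$. It is a rational subspace of $V_\RR$ invariant under the complex structure associated to $W$, and so it defines an elliptic curve.
\end{proof}

\subsection{The Picard number}

\begin{lemma}
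\label{lemma-invariance}
Let $(G',\D')$ be one of the pairs $(G,\D)$ and $(G_v,\D_v)$. If a subspace $T\subset\wedge^2_\QQ V^*$ is a sub-Hodge structure at every point of a non-empty open subset of $\D'$, then $T_\RR$ is $G'$-invariant.
\end{lemma}

\begin{proof}
The condition is real analytic, so it holds on the whole of $\D'$. Fix a point of $\D'$ and let $\mu:U(1)\rightarrow G$ be its Hodge circle. The circle normalizes $G'$. The space $T_\RR$ is invariant under $g\mu(a)g^{-1}$, for all $g\in G'$ and $a\in U(1)$. It is thus invariant under all the elements
\[
\left(g_1\mu(a)g_1^{-1}\right)\left(g_2\mu(a)g_2^{-1}\right)^{-1}, \ \ \ g_1,g_2\in G'.
\]
These generate a non-trivial connected normal subgroup of the almost simple group $G'$, hence the whole of $G'$.
\end{proof}

\begin{lemma}
\label{lemma-picard}
The variety $Y_t$ has Picard number one, for very general $t$ in each connected component of $\D_v\cap\Def(Y,h)$.
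\end{lemma}

\begin{proof}
Identify $H^1(J(Y_t),\QQ)$ with $H^3(Y_t,\QQ)^*$. Sending a class $a$ to the alternating form $(x,y)\mapsto\int a\,x\,y\,h^{2n-4}$ defines a morphism
\[
\rho:h^\perp\rightarrow\wedge^2_\QQ V^*
\]
of variations of Hodge structure over $\Def(Y,h)$, where $h^\perp\subset H^2(Y,\QQ)$ is the six dimensional primitive cohomology. It does not annihilate $\sigma$, by Lemma \ref{lemma-nondegenerate}. The Hodge structure $h^\perp$ is irreducible at a very general point of $\Def(Y,h)$. Hence, $\rho$ is injective.

The image $T$ of $\rho$ spans a six dimensional representation of $G$, by Lemma \ref{lemma-invariance}. Let $E$ be the standard four dimensional representation. We have
\[
(\wedge^2_\QQ V^*)\otimes\CC\cong\wedge^2E\oplus\wedge^2E^*\oplus\mathfrak{sl}(E)\oplus\CC
\]
and $\wedge^2E\cong\wedge^2E^*$. Thus $T_\CC\cong\wedge^2E$. The restriction of $\wedge^2E$ to $G_v$ is the sum of the standard three dimensional representation and its dual. It contains no invariant line.

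Lemma \ref{lemma-invariance} now shows that no non-zero class in $h^\perp$ is of Hodge type along an open subset of $\D_v$. Each of the countably many non-zero classes in $h^\perp$ is thus of Hodge type only along a proper analytic subset of each component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-density}]
Consider the connected components of the intersections $\D_v\cap\Def(Y,h)$. Their union is dense, and $J(Y_t)$ contains an elliptic curve at each of their points, by Lemma \ref{lemma-dense}. A very general point of each has Picard number one, by Lemma \ref{lemma-picard}.

There are countably many isomorphism classes of projective varieties over $\Qbar$. Each occurs at countably many points of $\Def(Y,h)$ at most, since the period map is injective and the isometry group of $H^2(Y,\ZZ)$ is countable. Hence, Theorem \ref{thm-main} applies at all but countably many points of these surfaces.
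\end{proof}

\section{Glossary of Notation}
\label{sec-glossary}
\begin{center}
\begin{tabular}{lll}
$J(Y)$, $A$ & the third intermediate Jacobian of $Y$ & Sec. 1.1
\\
$\Per(\eta)$ & the rational periods of $\eta$ & Sec. \ref{sec-notation}
\\
$I_\eta$ & the Abel-Jacobi map evaluated on $\eta$ & Sec. \ref{sec-notation}
\\
$\fH$ & the Siegel space of genus $3$ & Sec. \ref{sec-threefolds}
\\
$P$ & an algebraic class in $H^1(A)\otimes H^3(Y)$ & Lemma \ref{lemma-P}
\\
$Q$ & an algebraic class in $H^2(A)\otimes H^2(Y)$ & Eq. (\ref{eq-Q})
\\
$\sigma_A$ & a symplectic form on $A$ & Eq. (\ref{eq-sigma-A})
\\
$\Xi_p$ & a correspondence from $B$ to $Y$ & Eq. (\ref{eq-Xi})
\\
$\D_v$ & a surface in the period domain $\D$ & Eq. (\ref{eq-D-v})
\end{tabular}
\end{center}

\begin{thebibliography}{WW}

\bibitem[Ba]{bardelli} F. Bardelli, {\em Curves of genus three on a general abelian threefold and the non-finite generation of the Griffiths group}, in: Arithmetic of complex manifolds, Lecture Notes in Math. 1399, Springer (1989), 10--26.

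\bibitem[Be]{beauville} A. Beauville, {\em Vari\'{e}t\'{e}s k\"{a}hleriennes dont la premi\`{e}re classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem[Ce]{ceresa} G. Ceresa, {\em $C$ is not algebraically equivalent to $C^-$ in its Jacobian}, Ann. of Math. 117 (1983), 285--291.

\bibitem[Cl]{clemens} H. Clemens, {\em Homological equivalence, modulo algebraic equivalence, is not finitely generated}, Publ. Math. IH\'{E}S 58 (1983), 19--38.

\bibitem[FF]{floccari-fu} S. Floccari and L. Fu, {\em On the Hodge conjecture for hyper-K\"{a}hler varieties of generalized Kummer type of dimension divisible by four}, arXiv:2610.31740.

\bibitem[Fo]{foster} J. Foster, {\em The Lefschetz standard conjectures for IHSMs of generalized Kummer deformation type in certain degrees}, Eur. J. Math. 10 (2024).

\bibitem[Fu]{fujiki} A. Fujiki, {\em On the de Rham cohomology group of a compact K\"{a}hler symplectic manifold}, in: Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10 (1987), 105--165.

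\bibitem[vG]{van-geemen} B. van Geemen, {\em An introduction to the Hodge conjecture for abelian varieties}, in: Algebraic cycles and Hodge theory, Lecture Notes in Math. 1594, Springer (1994), 233--252.

\bibitem[Gr]{griffiths} P. Griffiths, {\em On the periods of certain rational integrals I, II}, Ann. of Math. 90 (1969), 460--541.

\bibitem[Ha]{harris} B. Harris, {\em Harmonic volumes}, Acta Math. 150 (1983), 91--123.

\bibitem[Ma]{markman} E. Markman, {\em The monodromy of generalized Kummer varieties and algebraic cycles on their intermediate Jacobians}, J. Eur. Math. Soc. 25 (2023), 231--321.

\bibitem[No]{nori} M. V. Nori, {\em Cycles on the generic abelian threefold}, Proc. Indian Acad. Sci. Math. Sci. 99 (1989), 191--196.

\bibitem[OG]{ogrady} K. O'Grady, {\em Compact tori associated to hyperk\"{a}hler manifolds of Kummer type}, Int. Math. Res. Not. (2021), 12356--12419.

\bibitem[OS]{oort-steenbrink} F. Oort and J. Steenbrink, {\em The local Torelli problem for algebraic curves}, in: Journ\'{e}es de g\'{e}om\'{e}trie alg\'{e}brique d'Angers, Sijthoff \& Noordhoff (1980), 157--204.

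\bibitem[V1]{voisin-CY} C. Voisin, {\em The Griffiths group of a general Calabi-Yau threefold is not finitely generated}, Duke Math. J. 102 (2000), 151--186.

\bibitem[V2]{voisin-book} C. Voisin, {\em Hodge theory and complex algebraic geometry I, II}, Cambridge Univ. Press (2002, 2003).

\bibitem[V3]{voisin-footnotes} C. Voisin, {\em Footnotes to papers of O'Grady and Markman}, Math. Z. 300 (2022), 3405--3416.

\bibitem[WW]{wen-wen} X. Wen and Y. Wen, {\em On the Hodge conjecture for hyper-K\"{a}hler varieties of generalized Kummer type: the remaining cases}, arXiv:2612.01140.

\bibitem[Xu]{xu} Z. Xu, {\em Algebraic cycles on a generalized Kummer variety}, Int. Math. Res. Not. (2018), 932--948.

\end{thebibliography}
\end{document}
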